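\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A short proof of the existence of rotating patches in the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of de la Hoz, Hassainia, Hmidi and Mateu on simply-connected and doubly-connected rotating patches for the Euler equations in the disc, for the full range of their parameters. The boundary equation is not differentiated, and it is solved among curves which are merely continuous. The linearized operator is then a compact perturbation of a constant diagonal matrix, and the regularity of the boundary is read off afterwards. No conformal mapping, singular integral estimate or Fourier multiplier theorem is needed.
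\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider an ideal incompressible fluid in the unit disc $\DD\subset\CC$, with no flux through the wall. Its vorticity $\omega$ and its velocity $v$ satisfy
\begin{equation}\label{euler}
\partial_t\omega+v\cdot\nabla\omega=0,\qquad v=\nabla^\perp\Psi,\qquad \nabla^\perp=(-\partial_2,\partial_1),
\end{equation}
where the stream function is
\begin{equation}\label{green}
\Psi(z)=\int_{\DD}K(z,\xi)\,\omega(\xi)\,dA(\xi),\qquad
K(z,\xi)\triangleq\frac1{2\pi}\log\Big|\frac{z-\xi}{1-z\overline\xi}\Big|.
\end{equation}
Bounded initial vorticities generate unique global weak solutions \cite{Y}. A domain $D\Subset\DD$ is a \emph{rotating patch}, or \emph{$V$-state}, with angular velocity $\Omega$ if the characteristic function of $e^{i\Omega t}D$ is such a solution. The discs $\DD_b=\{|z|<b\}$ and the annuli $\mathbb{A}_{b_1,b_2}=\{b_2<|z|<b_1\}$ are $V$-states for every $\Omega$, and one looks for nonradial $V$-states close to them.

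In the whole plane, the first nonradial examples were Kirchhoff's ellipses. Patches with higher symmetry were computed by Deem and Zabusky \cite{DZ}. Burbea \cite{B} obtained them by conformal mapping and bifurcation, and his argument was completed by Hmidi, Mateu and Verdera \cite{HMV}. Bifurcation from annuli is due to de la Hoz, Hmidi, Mateu and Verdera \cite{DHMV}, and global branches to Hassainia, Masmoudi and Wheeler \cite{HMW}. Recent accounts are \cite{G,H}. In the disc, the bifurcation theory was established by de la Hoz, Hassainia, Hmidi and Mateu \cite{DHHM}; see \cite{CWWZ} for concentrated patches and \cite{FWZ} for rigidity.

Our purpose is to give a simpler proof of the three existence theorems of \cite{DHHM}. We first fix the meaning of their conclusion. Let $N$ be the number of boundary circles of the radial patch: $N=1$ and $b_1=b$ for $\DD_b$, and $N=2$ for $\mathbb{A}_{b_1,b_2}$.

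\begin{definition}\label{def}
A curve of $m$-fold $V$-states bifurcates from the radial patch at $\Omega_\star$ if there are $V$-states $D(\varepsilon)$, $|\varepsilon|<\varepsilon_0$, with angular velocities $\Omega(\varepsilon)$ and bounded by the curves
$$
\theta\mapsto\sqrt{b_j^2+f_j(\varepsilon)(\theta)}\;e^{i\theta},\qquad 1\le j\le N,
$$
with the following properties. The function $f(\varepsilon)=(f_j(\varepsilon))_j$ is even and $\frac{2\pi}m$-periodic in $\theta$. The map $\varepsilon\mapsto(\Omega(\varepsilon),f(\varepsilon))$ is continuous into $\RR\times (C^{1+\alpha})^N$ for every $\alpha\in]0,1[$. Finally, $\Omega(0)=\Omega_\star$ and, for some $\mathbf e\in\RR^N\setminus\{0\}$,
$$
f(\varepsilon)(\theta)=\varepsilon\,\mathbf e\cos m\theta+o(\varepsilon)\quad\text{uniformly in }\theta.
$$
\end{definition}

In particular, for small $\varepsilon\ne0$, the rotations about the origin preserving $D(\varepsilon)$ are exactly those by multiples of $2\pi/m$. The first result concerns simply-connected patches.

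\begin{theorem}[\cite{DHHM}]\label{thm1}
For every $b\in]0,1[$ and every integer $m\ge1$, a curve of $m$-fold $V$-states bifurcates from $\DD_b$ at
$$
\Omega_m=\frac{m-1+b^{2m}}{2m}\cdot
$$
\end{theorem}

The second one concerns doubly-connected patches.

\begin{theorem}[\cite{DHHM}]\label{thm2}
Suppose that $0<b_2<b_1<1$, that $b=b_2/b_1$, and that the integer $m\ge2$ satisfies
\begin{equation}\label{hyp}
m>\frac{2+2b^m-(b_1^m+b_2^m)^2}{1-b^2}\cdot
\end{equation}
Then the number
$$
\Delta_m\triangleq\Big(\frac{1-b^2}{2}-\frac{2-b_1^{2m}-b_2^{2m}}{2m}\Big)^2-b^{2m}\Big(\frac{1-b_1^{2m}}{m}\Big)^2
$$
is positive, and a curve of $m$-fold $V$-states bifurcates from $\mathbb{A}_{b_1,b_2}$ at each of the two values
$$
\Omega_m^\pm=\frac{1-b^2}{4}+\frac{b_1^{2m}-b_2^{2m}}{4m}\pm\frac12\sqrt{\Delta_m}\,.
$$
\end{theorem}

For $m=1$, resonances with the higher modes have to be excluded. Keeping $b=b_2/b_1$, set
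\begin{equation}\label{mu}
\mu_n(r)\triangleq\frac{1-r^{2n}}{2n}=\int_r^1t^{2n-1}dt,\qquad \nu\triangleq\frac{1-b^2}{2},
\end{equation}
and
\begin{equation}\label{matrix}
A_n=\begin{pmatrix}\nu-\mu_n(b_1)&b^n\mu_n(b_1)\\ -b^n\mu_n(b_1)&\mu_n(b_2)\end{pmatrix}.
\end{equation}
The exceptional set is
$$
\mathcal E_{b_1}\triangleq\Big\{b_2\in]0,b_1[\,;\ \tfrac12(b_1^2-b_2^2)\text{ is an eigenvalue of $A_n$ for some }n\ge2\Big\}.
$$
It is the same as in \cite{DHHM}, where it is defined through the determinants of the matrices $M_n(1-2\Omega)=2n(A_n-\Omega)\operatorname{diag}(b_1,b_2)$. It is at most countable, see Remark \ref{rem-E}.

\begin{theorem}[\cite{DHHM}]\label{thm3}
If $0<b_2<b_1<1$ and $b_2\notin\mathcal E_{b_1}$, a curve of $1$-fold $V$-states bifurcates from $\mathbb{A}_{b_1,b_2}$ at
$$
\Omega_1=\frac{b_1^2-b_2^2}{2}\cdot
$$
\end{theorem}

Let us compare our argument with the earlier ones. All of them, ours included, rest on the Crandall--Rabinowitz theorem. In \cite{DHHM} it is applied to a functional of the conformal mappings, acting from $C^{1+\alpha}$ to $C^\alpha$. This requires four steps: the differentiability of Cauchy-type integrals in H\"older spaces, taken from \cite{HMV,DHMV}; a linearization by residues; a description of the range through the Szeg\"o projection; and a study of the discriminant and of the roots as functions of a continuous frequency. The closest later work is that of Hmidi, Xue and Xue \cite{HXX1,HXX2}, see also \cite[Chapter 7]{H}. It covers a large class of kernels and revisits the disc. Conformal mappings are replaced there by polar coordinates, but the equation is still differentiated along the boundary. The proofs use H\"older estimates for singular kernels and a multiplier theorem of Mikhlin type.

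The present proof rests on two observations.

First, a $V$-state is a patch whose boundary components are level curves of $\Psi-\frac\Omega2|z|^2$, and this condition makes sense for continuous polar graphs. In the uniform norm, the potential generated by one graph and evaluated on another is a $C^1$ function of the pair, whether or not the graphs meet. So self-interaction and mutual interaction need no separate treatment. One partial derivative is a multiplication and the other is compact, so that the range of the linearized operator is given by the Fredholm alternative. The solutions are regular because they are noncritical level curves of a $C^{1+\alpha}$ function. This replaces the first three steps.

Second, there is no need to follow the roots of the dispersion relation. When it is written in the form \eqref{disp} below, one side increases with the frequency and the other decreases. This replaces the fourth step.

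Several ingredients are not new. The level curve formulation is classical, see for instance \cite{HMW}. The squared radius is used as the unknown in \cite{HR,HXX1,HXX2}, and the functional of \cite{HXX1,HXX2} is, up to normalization, the angular derivative of ours. The product structure of the dispersion relation is used in \cite{HXX2} to treat large frequencies by perturbation. The device of inserting an unknown graph into a Green representation, and of applying the implicit function theorem or bifurcation theory to the resulting integral equation, was used for elliptic equations with a Heaviside nonlinearity by Alexander and Fleishman \cite{AF} and by Bensid and Bouguima \cite{BB}. No result from these papers or from \cite{DHHM} is used below. Apart from textbook analysis, we rely only on Theorem \ref{CR}.

\begin{remark}
Since the radii of the trivial solutions can vary, a normalization is needed to single out a curve, and the theorems do not prescribe one. We fix the area enclosed by each interface, whereas the proof in \cite{DHHM} fixes the leading coefficient of each conformal mapping. Our functional is only shown to be $C^1$. This suffices for the theorems, but H\"older spaces remain better suited to higher order expansions of the branches.
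\end{remark}

\noindent{\bf Notation.} We write $\TT=\RR/2\pi\mathbb Z$, and $\|\cdot\|$ is the uniform norm. The measure $dA$ is the planar Lebesgue measure and $\chi_D$ is the characteristic function of $D$. The constants $C$ depend only on the H\"older exponent and on the number $\delta$ fixed below.

\section{Preliminaries and background}

In this section we introduce the spaces, recall the bifurcation theorem, and write the $V$-states equation as a nonlinear eigenvalue problem.

\subsection{Function spaces}
Let $C(\TT)$ be the space of real continuous functions on $\TT$. For $m\ge1$ we use the Banach space
$$
X_m\triangleq\Big\{f\in C(\TT)^N;\ f\text{ is even, $\tfrac{2\pi}m$-periodic and has zero mean}\Big\}
$$
with the uniform norm. An element $h$ of $X_m$ is determined by its cosine coefficients $\widehat h_n\in\RR^N$, $n=m,2m,\dots$

Fix $\delta>0$ such that $\delta<b_j^2<1-\delta$ for all $j$, and set
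$$
U\triangleq\big\{u\in C(\TT);\ \delta<u<1-\delta\big\},\qquad S\triangleq[\delta,1-\delta]\times\TT.
$$
The set $U$ is open and convex. Each $u\in U$ defines a curve $z_u(\theta)\triangleq\sqrt{u(\theta)}\,e^{i\theta}$, which encloses a star-shaped domain $D_u$. We denote by $\psi_u$ twice the stream function of $\chi_{D_u}$, in the coordinates $z=\sqrt s\,e^{i\theta}$:
\begin{equation}\label{psi}
\psi_u(s,\theta)=\int_0^{2\pi}\!\!\int_0^{u(\eta)}K\big(\sqrt s\,e^{i\theta},\sqrt t\,e^{i\eta}\big)\,dt\,d\eta,\qquad(s,\theta)\in S.
\end{equation}

\subsection{Elements of bifurcation theory}
The next statement is the existence part of \cite[Theorem 1.7]{CR} for the map $F(\Omega,f)=T(f)-\Omega f$.

\begin{theorem}[Crandall--Rabinowitz]\label{CR}
Let $X$ be a real Banach space and let $T$ be a $C^1$ map from a neighborhood of $0\in X$ to $X$, with $T(0)=0$. Let $\Omega_\star\in\RR$ and $L=T'(0)-\Omega_\star$. Assume that the kernel of $L$ is spanned by a vector $h_\star\ne0$, and that the range of $L$ has codimension one and does not contain $h_\star$. Then there is a continuous curve $\varepsilon\mapsto(\Omega(\varepsilon),f(\varepsilon))\in\RR\times X$, defined near $0$, such that
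$$
T(f(\varepsilon))=\Omega(\varepsilon)f(\varepsilon),\qquad\Omega(0)=\Omega_\star,\qquad f(\varepsilon)=\varepsilon h_\star+o(\varepsilon).
$$
\end{theorem}

\subsection{Boundary equations}
Let $D\Subset\DD$ have $C^1$ boundary and let $\Psi$ be the stream function of $\chi_D$. Since $K$ is invariant under simultaneous rotation of its arguments, $\chi_D(e^{-i\Omega t}z)$ is a weak solution of \eqref{euler} if and only if
$$
\operatorname{div}\Big(\chi_D\,\nabla^\perp\big(\Psi-\tfrac\Omega2|z|^2\big)\Big)=0.
$$
The field multiplying $\chi_D$ is continuous and divergence free, so this means that it is tangent to $\partial D$. Thus $D$ is a $V$-state if and only if
\begin{equation}\label{level}
2\Psi-\Omega|z|^2\quad\text{is constant on each component of }\partial D.
\end{equation}

\begin{remark}
If $D$ is symmetric about the real axis, Stokes' formula gives
$$
4\partial_z\Psi(z)=\frac1\pi\int_D\Big(\frac1{z-\xi}+\frac{\xi}{1-z\xi}\Big)dA(\xi)
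=-\frac1{2i\pi}\int_{\partial D}\Big(\frac{\overline z-\overline\xi}{z-\xi}-\frac{|\xi|^2}{1-z\xi}\Big)d\xi.
$$
Hence the tangential derivative of \eqref{level}, namely $\operatorname{Re}\{(2\Omega\overline z-4\partial_z\Psi)z'\}=0$, is exactly the contour equation solved in \cite{DHHM}. We shall not need this form.
\end{remark}

For small $f\in X_m$ put $u_j=b_j^2+f_j\in U$. Let $D=D_{u_1}$ if $N=1$ and $D=D_{u_1}\setminus\overline{D_{u_2}}$ if $N=2$. With $\sigma_1=1$ and $\sigma_2=-1$, the function in \eqref{level} is
\begin{equation}\label{Phi}
\Phi(s,\theta)\triangleq\sum_{k=1}^N\sigma_k\psi_{u_k}(s,\theta)-\Omega s.
\end{equation}
Let $\Pi$ be the operator which subtracts from a function its mean over $\TT$, and define
$$
W(u,w)(\theta)\triangleq\psi_w(u(\theta),\theta),\qquad
T_j(f)\triangleq\Pi\sum_{k=1}^N\sigma_kW(u_j,u_k),\qquad T=(T_j)_{1\le j\le N}.
$$
Then $\Phi(u_j(\theta),\theta)$ is independent of $\theta$ for each $j$ if and only if
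\begin{equation}\label{main}
T(f)=\Omega f.
\end{equation}
Consequently every small solution of \eqref{main} of class $C^1$ defines a $V$-state. The invariance of $K$ under rotation and conjugation shows that $T(f)$ is even and $\frac{2\pi}m$-periodic, and that $T(0)=0$.

\section{Study of the functional}

This section treats $N=1$ and $N=2$ together. It reduces the three theorems to a question about $N\times N$ matrices.

\subsection{Regularity of the functional $T$}
We need two elementary estimates. The first is a classical bound for potentials, see \cite[Chapter I]{V}, and we include its proof.

\begin{lemma}\label{lem-est}
The following assertions hold.
\begin{enumerate}
\item[(i)] For every $\alpha\in]0,1[$, the map $u\mapsto\psi_u$ is bounded and continuous from $U$ to $C^{1+\alpha}(S)$.
\item[(ii)] For all $u,w\in U$ and $z,z'\in\overline\DD$,
$$
\int_0^{2\pi}\big|K(z,z_u(\eta))-K(z',z_w(\eta))\big|\,d\eta\le C\big(|z-z'|+\|u-w\|\big)^{1/2}.
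$$
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\log|1-z\overline\xi|$ is smooth for $|z|\le1$, $|\xi|^2\le1-\delta$, so its contribution satisfies both assertions. We may therefore replace $K$ by $\log|z-\xi|$.

(i) Let $\omega$ be bounded and supported in $\DD$. Its potential $P\omega(z)=\int\log|z-\xi|\,\omega(\xi)dA(\xi)$ is $C^1$, with $2\partial_zP\omega(z)=\int(z-\xi)^{-1}\omega(\xi)dA(\xi)$, see \cite[Lemma 4.1]{GT}. Let $q=\frac2{1+\alpha}$ and let $p$ be the conjugate exponent. The substitution $\xi=z+(z'-z)\zeta$ gives
$$
\Big\|\frac1{z-\cdot}-\frac1{z'-\cdot}\Big\|_{L^q(\CC)}=|z-z'|^\alpha\,\Big\|\frac1{\zeta(1-\zeta)}\Big\|_{L^q(\CC)},
$$
and the last norm is finite because $1<q<2$. Moreover $\log|z-\cdot|$ and $(z-\cdot)^{-1}$ are bounded in $L^q(\DD)$ for $|z|\le1$. By H\"older's inequality,
$$
\|P\omega\|_{C^{1+\alpha}(\overline\DD)}\le C\|\omega\|_{L^p}.
$$
We apply this to $\chi_{D_u}$ and to $\chi_{D_u}-\chi_{D_w}$, whose $L^p$ norm is at most $(\pi\|u-w\|)^{1/p}$. Since $(s,\theta)\mapsto\sqrt s\,e^{i\theta}$ is smooth on $S$, the assertion follows.

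(ii) Put $a=|z-z_u(\eta)|$ and $a'=|z'-z_w(\eta)|$, so that $|a-a'|\le|z-z'|+C\|u-w\|$. The inequality $\log(1+t)\le\sqrt t$ yields
$$
|\log a-\log a'|\le|a-a'|^{1/2}\Big(\frac1{\sqrt a}+\frac1{\sqrt{a'}}\Big).
$$
If $z=re^{i\theta}$, then $a\ge|\operatorname{Im}(e^{-i\theta}z_u(\eta))|\ge\sqrt\delta\,|\sin(\eta-\theta)|$, and likewise for $a'$. It remains to note that $|\sin\eta|^{-1/2}$ is integrable on $\TT$.
\end{proof}

\begin{proposition}\label{prop-reg}
The map $W:U\times U\to C(\TT)$ is $C^1$. Its partial derivatives with respect to $u$ and $w$ are respectively
$$
\mathcal M_{u,w}h(\theta)\triangleq\partial_s\psi_w(u(\theta),\theta)\,h(\theta),\qquad
\mathcal K_{u,w}h(\theta)\triangleq\int_0^{2\pi}K(z_u(\theta),z_w(\eta))\,h(\eta)\,d\eta,
$$
and $\mathcal K_{u,w}$ is compact on $C(\TT)$. In particular, $T$ is $C^1$ from a neighborhood of $0$ in $X_m$ to $X_m$.
\end{proposition}

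\begin{proof}
Lemma \ref{lem-est}-(ii) with $z'=0$ shows that $\int_0^{2\pi}|K(z,z_w(\eta))|d\eta\le C$. By this bound and the same lemma, $\mathcal K_{u,w}$ maps the unit ball of $C(\TT)$ to a bounded equicontinuous set, so it is compact. The operators $\mathcal M_{u,w}$ and $\mathcal K_{u,w}$ depend continuously on $(u,w)$ in operator norm, by parts (i) and (ii) of the lemma respectively. For small $h$ we have, at every $\theta$,
$$
W(u+h,w)-W(u,w)=\int_0^1\mathcal M_{u+\tau h,w}h\,d\tau,\qquad
W(u,w+h)-W(u,w)=\int_0^1\mathcal K_{u,w+\tau h}h\,d\tau.
$$
The first identity is the fundamental theorem of calculus. The second follows from \eqref{psi}, the substitution $t=w(\eta)+\tau h(\eta)$ and Fubini's theorem. Hence both partial Fr\'echet derivatives exist, have the stated form and are continuous on $U\times U$. Therefore $W$ is $C^1$.
\end{proof}

\subsection{Structure of the linearized operator}
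For $N=2$, let $A_n$ be the matrix \eqref{matrix} and put $(\nu_1,\nu_2)=(\nu,0)$. For $N=1$, put
\begin{equation}\label{scalar}
A_n=\tfrac12-\mu_n(b_1),\qquad\nu_1=\tfrac12.
\end{equation}
The number $\nu_j$ is the angular velocity of the unperturbed fluid on the circle $|z|=b_j$.

\begin{proposition}\label{prop-lin}
The operator $T'(0)-\operatorname{diag}(\nu_j)$ is compact on $X_m$. For $h\in X_m$ and $n\geq1$, the $n$-th cosine coefficient of $T'(0)h$ is $A_n\widehat h_n$.
\end{proposition}

\begin{proof}
The stream function of $\chi_{\DD_\beta}$ is radial, and the divergence theorem gives $2\pi r\Psi'(r)=\pi\min(r^2,\beta^2)$. Thus $\partial_s\psi_{\beta^2}=\frac12\min(1,\beta^2/s)$. Since $\frac12\sum_k\sigma_k\min(1,b_k^2/b_j^2)=\nu_j$, Proposition \ref{prop-reg} yields
\begin{equation}\label{lin}
(T'(0)h)_j(\theta)=\nu_jh_j(\theta)+\sum_{k=1}^N\sigma_k\int_0^{2\pi}K(b_je^{i\theta},b_ke^{i\eta})\,h_k(\eta)\,d\eta.
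\end{equation}
The projection $\Pi$ has been dropped because the integrals are convolutions, and so have zero mean. They define compact operators by Proposition \ref{prop-reg}. For $0<\rho\le r<1$, the Taylor series of the logarithm gives, with convergence in $L^2(d\eta)$,
$$
K(re^{i\theta},\rho e^{i\eta})=K(\rho e^{i\theta},re^{i\eta})=\frac{\log r}{2\pi}-\frac1\pi\sum_{n\ge1}\Big(\frac\rho r\Big)^n\mu_n(r)\cos n(\theta-\eta).
$$
Convolution with this kernel multiplies the $n$-th coefficient by $-(\rho/r)^n\mu_n(r)$. Inserting this in \eqref{lin} we obtain \eqref{scalar} and \eqref{matrix}.
\end{proof}

\subsection{A bifurcation criterion}

\begin{proposition}\label{prop-crit}
Let $m\ge1$ and $\Omega_\star\in\RR$. Assume that
\begin{enumerate}
\item[(a)] $\Omega_\star$ is an algebraically simple eigenvalue of $A_m$;
\item[(b)] $\Omega_\star$ is not an eigenvalue of $A_n$ for $n=2m,3m,\dots$;
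\item[(c)] $\Omega_\star\ne\nu_j$ for $1\le j\le N$.
\end{enumerate}
Then a curve of $m$-fold $V$-states bifurcates from the radial patch at $\Omega_\star$.
\end{proposition}

\begin{proof}
$\bullet$ {\it Continuous solutions.} By (c) and Proposition \ref{prop-lin}, $L=T'(0)-\Omega_\star$ is a compact perturbation of an isomorphism of $X_m$, hence a Fredholm operator of index zero. Let $\mathbf e$ span the kernel of $A_m-\Omega_\star$. By (b), the kernel of $L$ is spanned by $h_\star=\mathbf e\cos m\theta$, so its range has codimension one. An identity $Lh=h_\star$ would give $(A_m-\Omega_\star)\widehat h_m=\mathbf e$, which contradicts (a). Theorem \ref{CR} now provides a continuous curve $(\Omega(\varepsilon),f(\varepsilon))\in\RR\times X_m$ of solutions of \eqref{main}, with $\Omega(0)=\Omega_\star$ and $f(\varepsilon)=\varepsilon h_\star+o(\varepsilon)$.

$\bullet$ {\it Regularity of the boundary.} Let $u_j$ and $\Phi$ be associated with $(\Omega(\varepsilon),f(\varepsilon))$ as in \eqref{Phi}. By Lemma \ref{lem-est}-(i), for $\varepsilon$ near $0$ the functions $\Phi$ are bounded in every $C^{1+\alpha}(S)$, and
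$$
\partial_s\Phi(u_j(\theta),\theta)\longrightarrow\nu_j-\Omega_\star\quad\text{as }\varepsilon\to0,\text{ uniformly in }\theta.
$$
By (c), we can choose $\varepsilon_0$ so that this quantity stays away from zero for $|\varepsilon|<\varepsilon_0$. The graph of $u_j$ lies in a level set of $\Phi$. By the implicit function theorem, near each point of the graph this level set is the graph of a $C^1$ function of $\theta$. As $u_j$ is continuous, it coincides locally with that function. Hence $u_j$ is $C^1$, the patch is a $V$-state, and
$$
u_j'(\theta)=-\frac{\partial_\theta\Phi(u_j(\theta),\theta)}{\partial_s\Phi(u_j(\theta),\theta)}\cdot
$$
This formula shows first that $u_j$ is Lipschitz, and then that $u_j'\in C^\alpha$ for every $\alpha<1$, with bounds independent of $\varepsilon$. So $\varepsilon\mapsto f(\varepsilon)$ is continuous for the uniform norm and bounded in every $C^{1+\alpha'}$, $\alpha'<1$. Since $C^{1+\alpha'}$ embeds compactly in $C^{1+\alpha}$ for $\alpha<\alpha'$, it is continuous into every $C^{1+\alpha}$. All the requirements of Definition \ref{def} are met.
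\end{proof}

\section{Simply-connected $V$-states}

From now on we only have to check (a), (b) and (c). The integral in \eqref{mu} shows that, for $0<r<1$,
\begin{equation}\label{mono}
n\mapsto\mu_n(r)\quad\text{is positive and strictly decreasing.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{mono}, the numbers $A_n=\frac12-\mu_n(b)$ are pairwise distinct and smaller than $\nu_1=\frac12$. Since $A_m=\Omega_m$, Proposition \ref{prop-crit} applies with $\Omega_\star=\Omega_m$.
\end{proof}

\section{Doubly-connected $V$-states}

In this section $N=2$ and $b=b_2/b_1$. Condition (c) reads $\Omega_\star\notin\{0,\nu\}$.

\subsection{Eigenvalues study}
According to \eqref{matrix}, $\Omega$ is an eigenvalue of $A_n$ if and only if
\begin{equation}\label{disp}
\big(\nu-\mu_n(b_1)-\Omega\big)\big(\Omega-\mu_n(b_2)\big)=\big(b^n\mu_n(b_1)\big)^2.
\end{equation}
We denote the sum of the two factors on the left by
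$$
d_n\triangleq\nu-\mu_n(b_1)-\mu_n(b_2).
$$

\begin{lemma}\label{lem-eig}
Assume that $d_m>0$ and let $\Omega$ be a real eigenvalue of $A_m$. Then $0<\Omega<\nu$, and $\Omega$ is not an eigenvalue of $A_n$ for any $n>m$.
\end{lemma}

\begin{proof}
For $n=m$, the two factors on the left of \eqref{disp} have a positive product and a positive sum. So both are positive, and in particular $0<\Omega<\nu$. When $n$ increases, \eqref{mono} shows that both factors increase, while the right-hand side strictly decreases. Hence \eqref{disp} fails for every $n>m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
From \eqref{mu} and $b^mb_1^{2m}=b_1^mb_2^m$ we get
$$
2m\big(d_m-2b^m\mu_m(b_1)\big)=m(1-b^2)-2-2b^m+(b_1^m+b_2^m)^2.
$$
Thus \eqref{hyp} says precisely that $d_m>2b^m\mu_m(b_1)$. It follows that $d_m>0$, and that the discriminant of \eqref{disp} for $n=m$, which is $d_m^2-4b^{2m}\mu_m(b_1)^2=\Delta_m$, is positive. So $A_m$ has the two distinct real eigenvalues
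$$
\frac{\nu-\mu_m(b_1)+\mu_m(b_2)}2\pm\frac12\sqrt{\Delta_m}=\Omega_m^\pm.
$$
Each of them satisfies (a), and also (b) and (c) by Lemma \ref{lem-eig}. Proposition \ref{prop-crit} gives the two curves.\qed

\subsection{Proof of Theorem \ref{thm3}}
We have
$$
A_1=\frac12\begin{pmatrix}b_1^2-b^2&b(1-b_1^2)\\-b(1-b_1^2)&1-b_2^2\end{pmatrix},\qquad
A_1\begin{pmatrix}1\\b\end{pmatrix}=\Omega_1\begin{pmatrix}1\\b\end{pmatrix},\qquad
\operatorname{tr}A_1=\Omega_1+\nu.
$$
The eigenvalues of $A_1$ are therefore $\Omega_1$ and $\nu$. Since $\Omega_1=b_1^2\,\nu$ lies in $]0,\nu[$, conditions (a) and (c) hold with $m=1$ and $\Omega_\star=\Omega_1$. Condition (b) is the assumption $b_2\notin\mathcal E_{b_1}$. Proposition \ref{prop-crit} concludes the proof.\qed

\begin{remark}\label{rem-E}
The set $\mathcal E_{b_1}$ is at most countable and can accumulate only at $b_1$. To see this, fix $b_1$ and take $\Omega=b_1^2\nu$ in \eqref{disp}. For $n\ge2$ the two sides are polynomials in $b_2$ of degrees $2n+2$ and $2n$, so each $n$ contributes finitely many points. Since $0<\mu_n\le\frac1{2n}$, the difference of the two sides tends to $b_1^2(1-b_1^2)\nu^2$ as $n\to\infty$, uniformly in $b_2\in]0,b_1[$. Hence, for any $\beta<b_1$, only finitely many $n$ contribute points of $]0,\beta]$.
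\end{remark}

\end{document}
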